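# Van den Bergh duality for quantum homogeneous spaces: a criterion and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krähmer proved that a smooth quantum homogeneous space $B\subset A$ with Gorenstein counit has an invertible dualising bimodule, provided that $AB^+=B^+A$. He asked whether this proviso can be removed. We show that it can be replaced by flatness of $A$ as a left $B$-module, and under this hypothesis we give a necessary and sufficient condition for Van den Bergh duality. We then show that flatness cannot be omitted, by constructing an eight-dimensional counterexample. The example also shows that faithful flatness over a coideal subalgebra is not left–right symmetric, which answers questions of Krähmer, Masuoka and Skryabin.

## 1. Introduction

Let $k$ be a field, $A$ a Hopf algebra with bijective antipode $S$, and $B\subset A$ a right coideal subalgebra. Put $B^+=B\cap\ker\varepsilon$, and regard $k$ as a $B$-module through $\varepsilon$. The subscripts $B$ and $B^{op}$ on Hom and Ext refer to left and right modules respectively.

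Following Krähmer [K], call $B$ a *quantum homogeneous space* if $A_B$ is faithfully flat. Call it *two-sided* if ${}_BA$ is faithfully flat too. The two-sided condition is the definition used in [LW, BG].

The algebra $B$ is *smooth* if it has a finite resolution by finitely generated projective bimodules. Its *dimension* is then $\operatorname{pd}_{B^e}B$. Put
$$E^i=\operatorname{Ext}^i_B(k,B),\qquad \omega^i=\operatorname{Ext}^i_{B^e}(B,B^e).$$
These are right $B$-modules and $B$-bimodules respectively. The counit is *Cohen–Macaulay* if $E^i$ vanishes outside one degree, and *Gorenstein* if moreover the remaining $E^i$ is one-dimensional.

A smooth algebra has *Van den Bergh duality* if $\omega^i$ vanishes outside one degree $d$ and $\omega=\omega^d$ is an invertible bimodule. In that case, by [VdB],
$$H^n(B,M)\cong H_{d-n}(B,\omega\otimes_BM) \tag{1}$$
for all bimodules $M$, and hence also $H_n(B,M)\cong H^{d-n}(B,\omega^{-1}\otimes_BM)$.

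### Previous results

For $B=A$, duality was proved by Brown and Zhang [BZ]; see [LM] for the non-noetherian case. For a smooth quantum homogeneous space, Krähmer proved the following [K, Theorems 1 and 2].

* If the counit is Cohen–Macaulay, then (1) holds for bimodules $M$ that are right flat.
* If the counit is Gorenstein and $AB^+=B^+A$, then $\omega$ is invertible.

The condition $AB^+=B^+A$ forces $B$ to be two-sided [MS, Remark 1.3]. Krähmer asked whether $\omega$ is invertible without this condition [K, Question 1], and whether every quantum homogeneous space is two-sided [K, Question 3].

Liu and Wu [LW] showed that an AS-Gorenstein two-sided quantum homogeneous space of a *pointed* Hopf algebra has a rigid dualising complex ${}_\nu B[d]$, where $\nu$ is an automorphism. Duality is also known for the Podleś spheres [LSW], and for coideal subalgebras of connected Hopf algebras of finite GK-dimension over algebraically closed fields of characteristic zero [BG].

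To my knowledge, both questions have remained open in general. Skryabin [S2, Introduction] records the second as open, together with a stronger question of Masuoka [M, Question 1.9].

### New results

**Theorem A.** *Let $B\subset A$ be a smooth quantum homogeneous space of dimension $d$, and suppose that ${}_BA$ is flat.*

1. *$B$ is two-sided, and $d=\operatorname{pd}_Bk=\operatorname{gl.dim}B$. One has $k\otimes_B\omega^i\cong E^i$, and every nonzero $\omega^i$ is faithfully flat on both sides.*
2. *If the counit is Cohen–Macaulay, then (1) holds for all bimodules $M$.*
3. *The following are equivalent:*
   * (a) *$B$ has Van den Bergh duality;*
   * (b) *$\bigoplus_iE^i$ is finite-dimensional;*
   * (c) *the first nonzero $E^i$ contains a nonzero finite-dimensional submodule.*

*In particular, if the counit is Gorenstein, then $\omega$ is invertible.*

This contains Krähmer's Theorem 2 and answers his Question 1 positively for all two-sided quantum homogeneous spaces. No pointedness or noetherian hypothesis is needed. In part 3, even the Cohen–Macaulay property is a conclusion. Corollary 7 gives a version without smoothness.

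**Theorem B.** *Over every field there is a Hopf algebra $A$ with bijective antipode and an eight-dimensional right coideal subalgebra $B$ such that:*

1. *$A_B$ is faithfully flat, $B$ is smooth of dimension $1$, and the counit is Gorenstein;*
2. *$\omega$ is not invertible, and (1) fails for $M=B^*$;*
3. *${}_BA$ is not flat.*

So with the one-sided definition, Questions 1 and 3 of [K] both have negative answers, and the flatness hypothesis in Theorem A cannot be dropped.

Sections 2 and 3 prove Theorem A. Sections 4 and 5 prove Theorem B.

## 2. Hopf modules

Comodules are right $A$-comodules. A *left Hopf module* is a left $B$-module and comodule whose action is colinear; right Hopf modules are defined likewise. The *fibre* is $k\otimes_BM$ for a left Hopf module and $M\otimes_Bk$ for a right one. "Finitely generated" means finitely generated over $B$.

Every Hopf module is the directed union of its finitely generated Hopf submodules. Each statement below has a mirror image, obtained by passing to $B^{op}\subset A^{op}$.

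The first lemma goes back to Takeuchi [T2].

**Lemma 1.** *Let $A_B$ be flat and let $M$ be a left Hopf module. Then $\operatorname{Tor}^B_i(N,M)=0$ for $i>0$ and every right $A$-module $N$. In particular, the fibre functor is exact.*

*If $A_B$ is faithfully flat, then:*

* *if the fibre of $M$ is zero, then $M=0$;*
* *if the fibre is one-dimensional, then $M$ is a simple Hopf module;*
* *if the fibre is finite-dimensional, then there is an exact sequence of Hopf modules $B\otimes W_1\to B\otimes W_0\to M\to0$ with finite-dimensional comodules $W_0,W_1$.*

*Proof.* Write $\bar M=M/B^+M$. The left $A$-linear map
$$A\otimes_BM\to A\otimes\bar M,\qquad a\otimes m\mapsto am_{(1)}\otimes\overline{m_{(0)}}$$
has inverse $a\otimes\bar m\mapsto aS^{-1}(m_{(1)})\otimes m_{(0)}$. So $A\otimes_BM$ is free, and
$$\operatorname{Tor}_i^B(N,M)=\operatorname{Tor}_i^A(N,A\otimes_BM)=0\qquad(i>0).$$
In the faithfully flat case the same isomorphism gives the first item, and exactness then gives the second.

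For the third, choose a finite-dimensional subcomodule $W_0$ mapping onto $\bar M$. The cokernel of $B\otimes W_0\to M$ has zero fibre, so it vanishes. The kernel has finite-dimensional fibre, so the argument can be repeated. ∎

For a comodule $M$, let $M^{S^2}$ denote $M$ with coaction $m\mapsto m_{(0)}\otimes S^2(m_{(1)})$. Then $B^{S^2}$ is a comodule algebra. Its Hopf modules become Hopf modules over $B$ after twisting by $S^{-2}$, so the results of this section apply to them too.

We also use the standard internal Hom. Let $L,M$ be right Hopf modules, both over $B$ or both over $B^{S^2}$, with $L$ finitely generated. Then $\operatorname{Hom}_{B^{op}}(L,M)$ is a comodule, naturally in $L$ and $M$, via
$$\varphi_{(0)}(l)\otimes\varphi_{(1)}=\varphi(l_{(0)})_{(0)}\otimes\varphi(l_{(0)})_{(1)}S(l_{(1)}). \tag{2}$$
The evaluation map $\operatorname{Hom}_{B^{op}}(L,M)\otimes L\to M$ is colinear, and colinear maps $L\to M$ are coinvariant. If $M$ also has a commuting colinear left $B$-action, then $\operatorname{Hom}_{B^{op}}(L,M)$ is a left Hopf module.

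Call $B\subset A$ *exact* if all left and right Hopf modules are flat over $B$. For two-sided $B$, the next lemma is contained in [S2, Theorem 8.6].

**Lemma 2.** *If $A_B$ is faithfully flat, ${}_BA$ is flat, and $B$ has finite weak global dimension, then $B\subset A$ is exact.*

*Proof.* Let $M$ be a right Hopf module and $N$ a left $B$-module. Faithful flatness gives an exact sequence $0\to N\to A\otimes_BN\to N'\to0$. By the mirror of Lemma 1,
$$\operatorname{Tor}^B_i(M,N)\cong\operatorname{Tor}^B_{i+1}(M,N')\qquad(i\ge1).$$
Iterating past the weak global dimension shows that $M$ is flat.

Now let $L$ be a finitely generated left Hopf module, with a presentation $F_1\to F_0\to L\to0$ as in Lemma 1. The dual map $\operatorname{Hom}_B(F_0,B)\to\operatorname{Hom}_B(F_1,B)$ is a morphism of right Hopf modules. Its cokernel is finitely presented and flat, hence projective. So its image and kernel are direct summands.

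Dualising back, the image of $F_1\to F_0$ is a direct summand, and $L$ is projective. Taking directed unions, all left Hopf modules are flat. ∎

**Lemma 3.** *Suppose $B\subset A$ is exact. Then $B$ is a two-sided quantum homogeneous space. Every nonzero Hopf module is faithfully flat, and is a projective generator if it is finitely generated.*

*Proof.* The Hopf modules $A$ and $A/B$ are flat on both sides, so $A$ is faithfully flat on both sides.

Let $L\neq0$ be a finitely generated right Hopf module. It is finitely presented by Lemma 1, hence projective. Its trace ideal is the image of the colinear map $\operatorname{Hom}_{B^{op}}(L,B)\otimes L\to B$, so it is a nonzero Hopf submodule of $B$. Since $B$ is a simple Hopf module by Lemma 1, $L$ is a generator.

Any nonzero right Hopf module $M$ contains such an $L$, and $M/L$ is flat. Therefore $0\ne L\otimes_BN\subset M\otimes_BN$ for every nonzero left module $N$. The left-hand statements are symmetric. ∎

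## 3. The dualising bimodule

In Lemmas 4 and 5 and Proposition 6, assume that **$B\subset A$ is exact and that ${}_Bk$ has a resolution by finitely generated projective modules**, possibly of infinite length.

**Lemma 4.** *There is a bimodule resolution $P_\bullet\to B$ with $P_n=B\otimes W_n\otimes B$, where the $W_n$ are finite-dimensional comodules and the differentials are colinear.*

*Proof.* Start with the multiplication map $P_0=B\otimes B\to B$. Suppose that
$$0\to Z\to P_n\to\dots\to P_0\to B\to0$$
has been constructed. This sequence splits as a sequence of right modules, so it stays exact under $-\otimes_Bk$. By Schanuel's lemma, the left module $Z\otimes_Bk$ is finitely generated.

Choose a finite-dimensional subcomodule $W_{n+1}\subset Z$ whose image generates $Z\otimes_Bk$. The cokernel of $B\otimes W_{n+1}\otimes B\to Z$ is a right Hopf module with zero fibre, so it vanishes. ∎

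Krähmer [K] found the following twisted Hopf bimodule structure in the smooth Gorenstein case. We construct it on the level of complexes, where no Gorenstein hypothesis is needed.

**Lemma 5.** *Each $\omega^i$ has a coaction making it a left Hopf module over $B$ and a right Hopf module over $B^{S^2}$. For finite-dimensional modules ${}_BL$ and $N_B$ there are module isomorphisms*
$$L^*\otimes_B\omega^i\cong\operatorname{Ext}^i_B(L,B),\qquad \omega^i\otimes_BN^*\cong\operatorname{Ext}^i_{B^{op}}(N,B). \tag{3}$$

*Proof.* For a finite-dimensional comodule $W$, give $W^*$ the coaction determined by $\xi_{(0)}(w)\xi_{(1)}=\xi(w_{(0)})S(w_{(1)})$. Then $W^{**}=W^{S^2}$, and a linear map $W\to M$ is colinear exactly when the corresponding tensor in $M\otimes W^*$ is coinvariant.

We first note that the flip sends coinvariants of $M\otimes N$ to coinvariants of $N\otimes M^{S^2}$, for any comodules $M,N$. Indeed, if $\sum m\otimes n$ is coinvariant, then
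$$\sum m\otimes n_{(0)}\otimes n_{(1)}=\sum m_{(0)}\otimes n\otimes S(m_{(1)}),$$
and therefore
$$\sum n_{(0)}\otimes m_{(0)}\otimes n_{(1)}S^2(m_{(1)})=\sum n\otimes m_{(0)}\otimes S(m_{(2)})S^2(m_{(1)})=\sum n\otimes m\otimes1.$$

Let $Q^\bullet=\operatorname{Hom}_{B^e}(P_\bullet,B\otimes B)$, so that $H^i(Q)=\omega^i$. Identify the bimodule $Q^n$ with $B\otimes W_n^*\otimes B^{S^2}$ by letting $a\otimes\xi\otimes b$ be the map $1\otimes w\otimes1\mapsto\xi(w)\,b\otimes a$. Give it the tensor product coaction.

The differential $P_{n+1}\to P_n$ is determined by a coinvariant tensor
$$\sum x\otimes w\otimes y\otimes\xi\in B\otimes W_n\otimes B\otimes W_{n+1}^*.$$
The differential $Q^n\to Q^{n+1}$ sends $1\otimes\zeta\otimes1$ to $\sum\zeta(w)\,y\otimes\xi\otimes x$. It is thus determined by the flipped tensor
$$\sum y\otimes\xi\otimes x\otimes w\in B\otimes W_{n+1}^*\otimes(B\otimes W_n)^{S^2},$$
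which is coinvariant. So this differential is colinear, which proves the first assertion.

Since the $P_n$ are finitely generated free bimodules,
$$L^*\otimes_BQ\cong\operatorname{Hom}_B(P\otimes_BL,B),\qquad Q\otimes_BN^*\cong\operatorname{Hom}_{B^{op}}(N\otimes_BP,B). \tag{4}$$
Here $P\otimes_BL$ and $N\otimes_BP$ are free resolutions of $L$ and $N$. The coboundaries and the cohomology of $Q$ are Hopf modules on both sides, hence flat on both sides. So tensoring on either side commutes with taking cohomology of $Q$, and (3) follows. ∎

**Proposition 6.** *Suppose that, for some $d$, the module $E=E^d$ is finite-dimensional and $\operatorname{Ext}^d_{B^{op}}(E,B)$ is one-dimensional. Then $\omega=\omega^d$ is invertible.*

*Proof.* By (3), $k\otimes_B\omega\cong E$ and $\dim_k(\omega\otimes_BE^*)=1$.

The functor $-\otimes_BE^*$ is exact on right Hopf modules, because they are all flat. By Lemma 3 it kills no nonzero Hopf module. Hence $\omega$ is simple as a right Hopf module over $B^{S^2}$. In particular $\omega_B$ is finitely generated, and so it is a projective generator.

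By (2), $R=\operatorname{End}_{B^{op}}(\omega)$ is a left Hopf module. The map $B\to R$, $b\mapsto b\cdot\mathrm{id}$, is a nonzero morphism of left Hopf modules. The fibre of $R$ is
$$k\otimes_BR\cong\operatorname{Hom}_{B^{op}}(\omega,k\otimes_B\omega)\cong\operatorname{Hom}_{B^{op}}(\omega,E)\cong(\omega\otimes_BE^*)^*,$$
which is one-dimensional. So $B$ and $R$ are both simple Hopf modules, and $B\to R$ is an isomorphism. By Morita's theorem, $\omega$ is invertible. ∎

### Proof of Theorem A

Tensoring a finite bimodule resolution of $B$ with a module shows that $B$ has left and right global dimension at most $d$, and that all finite-dimensional modules are perfect. By Lemma 2, $B\subset A$ is exact, so all the results above apply.

**Part 1.** Two-sidedness and the assertions about $\omega^i$ follow from Lemmas 3 and 5. In particular, $\omega^i=0$ if and only if $E^i=0$. Since $B$ is a perfect bimodule of projective dimension $d$, we have $\omega^d\ne0$. Hence $E^d\neq0$, and $\operatorname{pd}_Bk=\operatorname{gl.dim}B=d$. The same argument applies on the right.

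**Part 2.** By part 1, $\omega^i=0$ for $i\ne d$. Smoothness gives
$$\operatorname{RHom}_{B^e}(B,M)\cong\omega[-d]\otimes^L_{B^e}M\cong(\omega\otimes^L_BM)\otimes^L_{B^e}B[-d].$$
Since $\omega_B$ is flat, this yields (1).

**Part 3.** An invertible bimodule is finitely generated on each side, so (a) implies (b) by part 1. Clearly (b) implies (c). The remaining implication is modelled on Farrell's theorem on Poincaré duality groups [F].

Assume (c). Let $r$ be minimal with $E^r\ne0$, and let $N\subset E^r$ be a nonzero finite-dimensional submodule. Write $(-)^\dagger=\operatorname{RHom}(-,B)$ for the duality between perfect complexes of left and right modules. We have $\omega^i=0$ for $i<r$. So by (3), both $k^\dagger[r]$ and $N^\dagger[r]$ have no cohomology in negative degrees.

The inclusion of $N$ defines a nonzero morphism $N\to k^\dagger[r]$. By duality we get a nonzero morphism $g\colon k\to N^\dagger[r]$. Then $H^0(g)$ is nonzero, hence injective. So the cone $Z$ of $g$ has no cohomology in negative degrees. As the global dimension is $d$, it follows that $H^i(Z^\dagger)=0$ for $i>d$.

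The dual triangle
$$Z^\dagger\to N[-r]\to k^\dagger\to Z^\dagger[1]$$
now gives a surjection $H^d(N[-r])\to E^d$. Since $E^d\ne0$, we conclude that $r=d$ and that $E=E^d$ is finite-dimensional.

Thus $\omega^i=0$ for $i\ne d$ and $k^\dagger\cong E[-d]$. Dualising gives $E^\dagger\cong k[-d]$, and Proposition 6 yields (a). ∎

The same method applies without smoothness.

**Corollary 7.** *Let $B\subset A$ be exact, with $B$ noetherian and of finite injective dimension on both sides. If $E^i=0$ for $i\neq d$ and $E^d$ is finite-dimensional, then $\omega^i=0$ for $i\ne d$ and $\omega^d$ is invertible.*

*Proof.* The vanishing follows from (3) and Lemma 1. Over such a ring $k\cong k^{\dagger\dagger}$, so $\operatorname{Ext}^d_{B^{op}}(E^d,B)\cong k$. Apply Proposition 6. ∎

A two-sided quantum homogeneous space is exact whenever the coalgebra $A/AB^+$ has finite global dimension [S2, Theorem 8.6].

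It is also exact whenever $A$ is pointed, which is the setting of [LW]. In that case a nonzero left Hopf module contains a one-dimensional subcomodule $W$, and hence a copy of the simple Hopf module $B\otimes W$. Induction on the dimension of the fibre shows that finitely generated Hopf modules are free.

## 4. A system of bimodules

We now construct the counterexample. The Hopf algebra will be defined by generators and relations, and the difficulty is to show that it does not collapse. As in [S3], we do this with an infinite-dimensional representation. This section builds the bimodules from which that representation is read off. The notation is independent of Section 3.

### 4.1. The algebra

Let $B$ be the path algebra with vertex idempotents $e_1,e_2,e_3$ and three arrows
$$\alpha\in e_2Be_1,\qquad\beta,\gamma\in e_3Be_2.$$
It has basis $e_1,e_2,e_3,\alpha,\beta,\gamma,\beta\alpha,\gamma\alpha$. Let $\varepsilon$ be the character with $\varepsilon(e_1)=1$, and put $B^+=\ker\varepsilon$. We also set
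$$e=e_2,\qquad T=k1+ke,\qquad D=B^*,$$
where $D$ is a bimodule via $(afb)(c)=f(bca)$.

The quiver is connected, acyclic and not Dynkin. We use the following standard facts about such path algebras (see [H, HIO]), together with their mirror images.

**(D1)** $D$ is invertible under $\otimes^L_B$ in the derived category $\mathbf D(B^e)$ of all bimodules. We write $D^n$, $n\in\mathbb Z$, for its derived powers.

**(D2)** For $n\ge0$ one has $D^{-n}\cong(\tau^{-n}B)[-n]$ and $D^{n+1}\cong(\tau^nD)[n]$ as complexes of left modules, where $\tau$ is the Auslander–Reiten translation of modules. Consequently $\operatorname{Hom}_B(D,B)=0$, and $D^{j+1}\otimes_kD^{-j}$ has cohomology only in degree zero, for every $j\in\mathbb Z$.

**(D3)** Quotients of injective modules are injective. If $I$ is an injective left module, then $P=\operatorname{Hom}_B(D,I)$ is projective and the evaluation $D\otimes_BP\to I$ is bijective.

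### 4.2. Pure complexes

Define autoequivalences of $\mathbf D(B^e)$ by
$$\mathbf X_n(F)=D^n\otimes^L_BF\otimes^L_BD^{-n},\qquad\mathbf Y_n(F)=D^{n+1}\otimes^L_BF\otimes^L_BD^{-n}.$$
Fix natural isomorphisms $D\otimes^L_B\mathbf X_n\cong\mathbf Y_n\cong\mathbf X_{n+1}\otimes^L_BD$. Put $X_n(F)=H^0\mathbf X_n(F)$ and $Y_n(F)=H^0\mathbf Y_n(F)$.

Call $F$ *pure* if every $\mathbf Y_n(F)$ has cohomology only in degree zero. For pure $F$, adjunction gives natural bimodule isomorphisms
$$X_n(F)\cong\operatorname{Hom}_B(D,Y_n(F)),\qquad X_{n+1}(F)\cong\operatorname{Hom}_{B^{op}}(D,Y_n(F)). \tag{5}$$
We write the resulting evaluation maps as products. Thus for $x\in X_n(F)$ and $f\in D$ we have $fx\in Y_n(F)$ and $xf\in Y_{n-1}(F)$.

If $C$ is a projective bimodule, then $K=\mathbf X_n^{-1}(C)$ is pure. Indeed, it suffices to treat $C=B\otimes B$, where $\mathbf Y_m(K)=D^{m-n+1}\otimes_kD^{n-m}$ and (D2) applies. Moreover,
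$$X_n(K)=C,\qquad Y_n(K)=D\otimes_BC,\qquad Y_{n-1}(K)=C\otimes_BD,$$
with the obvious products.

### 4.3. Stages

A *stage* consists of:

* a pure complex $F$, for which we write $X_n=X_n(F)$ and $Y_n=Y_n(F)$;
* a vector space $V=W\oplus\bigoplus_{n\in\mathbb Z}U_n$;
* linear maps $\eta_n\colon W\to X_n$ and $\theta_n\colon Y_n\to W\oplus U_n$ for $n\in\mathbb Z$.

These data must satisfy the following conditions (C0)–(C2) for all $n$.

**(C0)** $\theta_n(f\eta_n(w))=f(1)w=\theta_n(\eta_{n+1}(w)f)$ for $f\in D$ and $w\in W$.

Identify both $D\otimes V$ and $V\otimes D$ with $\operatorname{Hom}_k(B,V)$. Define a left-linear map $\lambda_n\colon Y_n\to D\otimes V$ and a right-linear map $\rho_n\colon Y_n\to V\otimes D$ by
$$\lambda_n(y)(b)=\theta_n(by),\qquad\rho_n(y)(b)=\theta_n(yb).$$
By (C0), $\lambda_n(f\eta_n(w))=f\otimes w$ and $\rho_n(\eta_{n+1}(w)f)=w\otimes f$.

**(C1)** The maps $\lambda_n$ and $\rho_n$ are injective.

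Put $L_n=\lambda_n^{-1}(D\otimes U_n)$ and $R_n=\rho_n^{-1}(U_n\otimes D)$. Then
$$Y_n=D\eta_n(W)\oplus L_n=\eta_{n+1}(W)D\oplus R_n,$$
as left and right modules respectively. In the last condition, $f(b\otimes u)$ means $fb\otimes u$, and $(u\otimes b)f$ means $u\otimes bf$.

**(C2)** If $t\in T\otimes U_n$ and $Dt\subset\lambda_n(L_n)$, then $t=0$. If $t\in U_n\otimes T$ and $tD\subset\rho_n(R_n)$, then $t=0$.

Our aim is to make $\lambda_n$ and $\rho_n$ bijective, by repeatedly extending the $\eta_n$ from $W$ to $V$. Condition (C2) keeps them injective in the process.

**Lemma 8.** *For every stage there is another stage, denoted by primes, with $W'=V$, and a morphism $F\to F'$ inducing inclusions $X_n\subset X_n'$ and $Y_n\subset Y_n'$, such that $\eta_n'$ and $\theta_n'$ extend $\eta_n$ and $\theta_n$.*

*Proof.* **Step 1: construction of $F'$.** Put $U_{\ge n}=\bigoplus_{m\ge n}U_m$ and $U_{<n}=\bigoplus_{m<n}U_m$. Use $\lambda_n$ and $\rho_{n-1}$ to regard $L_n$ as a submodule of $D\otimes U_{\ge n}$ and $R_{n-1}$ as a submodule of $U_{<n}\otimes D$. Define
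$$I_n=(D\otimes U_{\ge n})/L_n,\qquad J_n=(U_{<n}\otimes D)/R_{n-1},$$
$$P_n=\operatorname{Hom}_B(D,I_n),\qquad Q_n=\operatorname{Hom}_{B^{op}}(D,J_n).$$
By (D3), $P_n$ is a projective left module and $Q_n$ is a projective right module.

Define $p_n\colon U_{\ge n}\to P_n$ by $p_n(u)(f)=[f\otimes u]$, and $q_n\colon U_{<n}\to Q_n$ by $q_n(u)(f)=[u\otimes f]$. Then the maps
$$T\otimes U_{\ge n}\to P_n,\quad b\otimes u\mapsto bp_n(u),\qquad\quad U_{<n}\otimes T\to Q_n,\quad u\otimes b\mapsto q_n(u)b \tag{6}$$
are injective. For the first map, an element $t$ of the kernel satisfies $Dt\subset L_n\subset D\otimes U_n$. Since $D$ is faithful, $t\in T\otimes U_n$, and then $t=0$ by (C2). The second is symmetric.

The bimodule $C_n=(P_n\otimes B)\oplus(B\otimes Q_n)$ is projective. Let $K_n^l\oplus K_n^r=\mathbf X_n^{-1}(C_n)$ be the corresponding pure complex. We have
$$Y_n(K^l_n)=I_n\otimes B,\qquad Y_{n-1}(K_n^r)=B\otimes J_n.$$
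Push out the exact sequence of bimodules
$$0\to L_n\otimes B\to D\otimes U_{\ge n}\otimes B\to I_n\otimes B\to0$$
along the multiplication map $L_n\otimes B\to Y_n$. This gives an extension of $I_n\otimes B$ by $Y_n$. Since $\mathbf Y_n$ is an equivalence, its class comes from a morphism $K_n^l\to F[1]$. Symmetrically, pushing out along $B\otimes R_{n-1}\to Y_{n-1}$ gives a morphism $K_n^r\to F[1]$.

Let $K=\bigoplus_n(K_n^l\oplus K_n^r)$, and complete the sum of these morphisms to a triangle
$$F\to F'\to K\to F[1].$$
Since $F$ and $K$ are pure, so is $F'$, and there are exact sequences
$$0\to Y_n\to Y_n'\to Y_n(K)\to0. \tag{7}$$
By (5), the maps $X_n\to X'_n$ are injective as well.

**Step 2: construction of $\eta_n'$.** Over the summand $I_n\otimes B$ of $Y_n(K)$, the extension (7) is the pushout from Step 1. So there is a left-linear map $D\otimes U_{\ge n}\to Y_n'$ that extends the inclusion $L_n\subset Y_n$ and lifts $f\otimes u\mapsto[f\otimes u]\otimes1$. By (5), it has the form $f\otimes u\mapsto f\eta_n'(u)$ for a linear map $\eta_n'\colon U_{\ge n}\to X_n'$.

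Define $\eta_n'$ on $U_{<n}$ symmetrically, using $Y'_{n-1}$, and put $\eta_n'=\eta_n$ on $W$. This defines $\eta'_n$ on all of $V$.

By (5), an element of $X_n(K)$ is determined by its products with $D$ on either one side. Hence the composite $V\to X'_n\to X_n(K)$ takes values in the summand $C_n$ and is given by
$$w\mapsto0\ \ (w\in W),\qquad u\mapsto p_n(u)\otimes1\ \ (u\in U_{\ge n}),\qquad u\mapsto1\otimes q_n(u)\ \ (u\in U_{<n}). \tag{8}$$
Define
$$\mu_n\colon D\otimes V\to Y_n',\quad f\otimes v\mapsto f\eta_n'(v),\qquad\quad\nu_n\colon V\otimes D\to Y_n',\quad v\otimes f\mapsto\eta'_{n+1}(v)f.$$
By construction,
$$\mu_n\lambda_n(y)=y=\nu_n\rho_n(y)\qquad(y\in Y_n). \tag{9}$$

**Step 3: construction of $\theta_n'$.** In the decomposition of $Y_n(K)$ induced by that of $K$, the summands with indices $n$ and $n+1$ are
$$D\otimes_BC_n=(I_n\otimes B)\oplus(D\otimes Q_n),\qquad C_{n+1}\otimes_BD=(P_{n+1}\otimes D)\oplus(B\otimes J_{n+1}).$$
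By (8), the images of $\mu_n$ and $\nu_n$ in $Y_n(K)$ are the respective subspaces
$$M_n=(I_n\otimes1)\oplus(D\otimes q_n(U_{<n})),\qquad N_n=(p_{n+1}(U_{\ge n+1})\otimes D)\oplus(1\otimes J_{n+1}).$$
By (6) and the linear independence of $1$ and $e$, if $m\in M_n$ and $me\in M_n$, then $m=0$. Likewise, if $m\in N_n$ and $em\in N_n$, then $m=0$. Thus
$$M_n\text{ contains no nonzero right submodule, and }N_n\text{ contains no nonzero left submodule.} \tag{10}$$

Since $q_n$ is injective, the kernel of the composite $D\otimes V\to Y_n'\to Y_n(K)$ is $(D\otimes W)\oplus L_n=\lambda_n(Y_n)$. By (9), $\mu_n$ is therefore injective. Symmetrically, so is $\nu_n$. Since $M_n\cap N_n=0$, equation (9) also gives
$$\operatorname{im}\mu_n\cap\operatorname{im}\nu_n=Y_n.$$
Define
$$\theta_n'(\mu_n(f\otimes v))=f(1)v,\qquad\theta_n'(\nu_n(v\otimes f))=f(1)v.$$
By (9), both prescriptions agree with $\theta_n$ on $Y_n$. So $\theta_n'$ is well defined on $\operatorname{im}\mu_n+\operatorname{im}\nu_n$.

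Choose a vector space complement $U_n'$ of this sum in $Y_n'$. Put $W'=V$ and $V'=W'\oplus\bigoplus_nU_n'$, and let $\theta_n'$ be the identity on $U_n'$. Then (C0) holds for the new data. We also have the following property.

**(∗)** *Let $y\in Y_n'$ satisfy $\theta_n'(y)\in W'$, and let $\pi(y)$ be the component of its image in $C_{n+1}\otimes_BD$. Then $\pi(y)\in N_n$. If $\pi(y)=0$, then $y\in\operatorname{im}\mu_n$.*

Indeed, such a $y$ lies in $\operatorname{im}\mu_n+\operatorname{im}\nu_n$, and $\operatorname{im}\mu_n$ is the full preimage of $M_n$ in $Y_n'$.

**Step 4: verification of (C1).** The kernel of $\lambda_n'$ is a left submodule on which $\theta_n'$ vanishes. By (∗), its image under $\pi$ is a left submodule contained in $N_n$, which is zero by (10). By (∗) again, the kernel lies in $\operatorname{im}\mu_n$. But $\lambda_n'\mu_n$ is the inclusion $D\otimes V\subset D\otimes V'$, so the kernel is zero. The argument for $\rho_n'$ is symmetric.

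**Step 5: verification of (C2).** Let $t=e\otimes u+(1-e)\otimes u'\in T\otimes U_n'$ satisfy $Dt\subset\lambda_n'(L_n')$. There is then a left-linear map $g\colon D\to L_n'$ with $\lambda_n'(g(f))=ft$. The left module $C_{n+1}\otimes_BD$ is projective, so $\pi g=0$ by (D2).

Suppose $f\in D$ vanishes on $T$. Then $\theta_n'(g(f))=(ft)(1)=0$. By (∗), $g(f)\in\operatorname{im}\mu_n\cap L_n'=0$. Hence $ft=0$, that is,
$$f(eb)u+f((1-e)b)u'=0\qquad\text{for all }b\in B.$$
Choose such an $f$ with $f(\alpha)=f(\beta)=1$. Taking $b=\alpha$ gives $u=0$, and taking $b=\beta$ gives $u'=0$.

For the other half of (C2), the symmetric argument gives $f(be)u+f(b(1-e))u'=0$ for all $b$. Taking $b=\beta$ and $b=\alpha$ gives $u=u'=0$. ∎

### 4.4. The limit

**Proposition 9.** *There are a vector space $V$, bimodules $X_n,Y_n$ for $n\in\mathbb Z$, bimodule maps*
$$D\otimes_BX_n\to Y_n\leftarrow X_{n+1}\otimes_BD,$$
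*and linear maps $\eta_n\colon V\to X_n$ and $\theta_n\colon Y_n\to V$ with the following properties.*

1. *$\theta_n(f\eta_n(v))=f(1)v=\theta_n(\eta_{n+1}(v)f)$ for all $f\in D$ and $v\in V$.*
2. *The four maps $B\otimes V\to X_n\leftarrow V\otimes B$ and $D\otimes V\to Y_n\leftarrow V\otimes D$, given by $b\eta_n(v)$, $\eta_n(v)b$, $f\eta_n(v)$ and $\eta_{n+1}(v)f$, are bijective.*
3. *For some nonzero $v_0\in V$, the map $B^+\otimes D\to V/kv_0$ given by $b\otimes f\mapsto\theta_{-1}(b\eta_0(v_0)f)$ is injective.*

*Proof.* Start with the stage in which $F=0$, $W=0$ and $V=U_0=kv_0$. Apply Lemma 8 repeatedly, and take the unions of the spaces $V$, $X_n$ and $Y_n$. Property 1 follows from (C0).

By (9), the maps $D\otimes V\to Y_n\leftarrow V\otimes D$ are surjective in the limit. They have left inverses $\lambda_n$ and $\rho_n$, so they are bijective. Since $D$ is finite-dimensional, (5) passes to the union. Therefore
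$$X_n\cong\operatorname{Hom}_B(D,D\otimes V)=B\otimes V,$$
with $b\eta_n(v)$ corresponding to $b\otimes v$. The same holds on the right. This proves property 2.

In the first application of Lemma 8 we have $C_0=B\otimes B$, $C_0\otimes_BD=B\otimes D$ and $N_{-1}=1\otimes D$. Also $W'=kv_0$ and $\pi(b\eta_0'(v_0)f)=b\otimes f$. Since $(B^+\otimes D)\cap(1\otimes D)=0$, property 3 follows from (∗). ∎

## 5. Proof of Theorem B

Choose a basis $b_1=1,b_2,\dots,b_8$ of $B$ with $b_2,\dots,b_8\in B^+$. Let $f_1,\dots,f_8$ be the dual basis of $D$.

### 5.1. The Hopf algebra

Let $H$ be the free Hopf algebra with bijective antipode on the $8\times8$ matrix coalgebra (see [T1, Sch]). It is generated by the entries of matrices $u^{(r)}$, $r\in\mathbb Z$, subject to
$$u^{(r)}(u^{(r+1)})^t=1=(u^{(r+1)})^tu^{(r)}.$$
Its coproduct and antipode are
$$\Delta(u^{(r)}_{ij})=\sum_lu^{(r)}_{il}\otimes u^{(r)}_{lj},\qquad S(u^{(r)}_{ij})=u^{(r+1)}_{ji}.$$
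Make $B$ an $H$-comodule by $\delta(b_j)=\sum_ib_i\otimes u^{(0)}_{ij}$. Let $\mathfrak a\subset H$ be the ideal generated by the relations expressing that the multiplication $B\otimes B\to B$ and the unit $k\to B$ are colinear.

These relations are the entries of matrices $\phi g-h\phi$, where $\phi$ is a scalar matrix and $g,h$ are coefficient matrices of comodules. Such entries span a coideal. Applying $S^{\pm1}$ entrywise, we have $S(g)=g^{-1}$ and $S^{-1}(g)^t=(g^t)^{-1}$, and likewise for $h$. Thus $\phi g\equiv h\phi$ implies $\phi S^{\pm1}(g)\equiv S^{\pm1}(h)\phi$ modulo $\mathfrak a$.

So $\mathfrak a$ is a bi-ideal stable under $S$ and $S^{-1}$. Therefore $A=H/\mathfrak a$ is a Hopf algebra with bijective antipode, and $B$ is an $A$-comodule algebra.

### 5.2. A representation of $A$

Take the data of Proposition 9. Define matrices $a^n,c^n$ over $\operatorname{End}_k(V)$, where $n$ is an upper index, by
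$$a^n_{ij}(v)=\theta_n(f_i\eta_n(v)b_j),\qquad c^n_{ij}(v)=\theta_{n-1}(b_j\eta_n(v)f_i).$$
Properties 1 and 2 give
$$\eta_n(v)b_j=\sum_ib_i\,\eta_n(a^n_{ij}v),\qquad b_j\eta_n(v)=\sum_i\eta_n(c^n_{ij}v)\,b_i,$$
$$f_j\eta_n(v)=\sum_i\eta_{n+1}(a^n_{ji}v)\,f_i,\qquad\eta_{n+1}(v)f_j=\sum_if_i\,\eta_n(c^{n+1}_{ji}v).$$
In each case property 2 provides a unique expansion of the stated form, and property 1 identifies its coefficients.

The first line shows that $a^n$ and $c^n$ are mutually inverse. The second shows that $(a^n)^t$ and $(c^{n+1})^t$ are mutually inverse. Hence
$$u^{(2n)}\mapsto c^n,\qquad u^{(2n+1)}\mapsto(a^n)^t$$
defines a representation of $H$ on $V$.

On $X_0\cong V\otimes B$, the left action of $b_j$ is $v\otimes b\mapsto\sum_ic^0_{ij}v\otimes b_ib$. So $b_j\mapsto\sum_ib_i\otimes c^0_{ij}$ is a unital algebra map $B\to B\otimes\operatorname{End}_k(V)$. The representation therefore factors through $A$.

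Apply it to $v_0$. By property 3, the elements $1$ and $u^{(0)}_{ij}$ with $1\le i\le8$ and $2\le j\le8$ are linearly independent in $A$. Consequently, if $b\notin k1$ and $\delta(b)=\sum_ib_i\otimes h_i$, then $h_1,\dots,h_8$ are linearly independent, and $b$ generates $B$ as a comodule.

The only subcomodules of $B$ are thus $0$, $k1$ and $B$. In particular:
$$\text{the only ideals of }B\text{ that are subcomodules are }0\text{ and }B. \tag{11}$$

The map $\iota=(\varepsilon\otimes\mathrm{id})\delta\colon B\to A$ is a colinear algebra map with $\varepsilon_A\iota=\varepsilon$. It is injective by (11). We use it to identify $B$ with a right coideal subalgebra of $A$.

### 5.3. Right faithful flatness

For a right $B$-module $M$, give $M\otimes A$ the diagonal action $(m\otimes a)b=mb_{(1)}\otimes ab_{(2)}$. The module $B\otimes A$ is free, because
$$\Psi\colon B\otimes A\to A\otimes B,\qquad b\otimes a\mapsto aS^{-1}(b_{(2)})\otimes b_{(1)}$$
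is an isomorphism when $B$ acts on the last factor of the target. Its inverse is $a\otimes b\mapsto b_{(1)}\otimes ab_{(2)}$. The same formulas show that the diagonal module $A\otimes A$ is a direct sum of copies of $A_B$.

The trivial right module $k\cong e_1B$ is a direct summand of $B$. So $A_B\cong k\otimes A$ is projective. Let $\mathfrak t\subset B$ be its trace ideal. Then $A\mathfrak t=A$, and in particular $\mathfrak t\ne0$.

As a right module, $\mathfrak t$ is a quotient of a direct sum of copies of $A_B$. By the description of $A\otimes A$, so is the diagonal module $\mathfrak t\otimes A$. Hence $(\mathfrak t\otimes A)\mathfrak t=\mathfrak t\otimes A$, and so
$$\Psi(\mathfrak t\otimes A)\subset A\otimes\mathfrak t.$$
For $t\in\mathfrak t$ this gives $S^{-1}(t_{(2)})\otimes t_{(1)}\in A\otimes\mathfrak t$. Thus $\mathfrak t$ is a subcomodule, and $\mathfrak t=B$ by (11). So $A_B$ is a projective generator, and hence faithfully flat.

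### 5.4. Homological properties

As the path algebra of a finite quiver with at least one arrow, $B$ is smooth of dimension $1$. The trivial left module has the projective resolution
$$0\to Be_2\xrightarrow{\ \cdot\,\alpha\ }Be_1\to k\to0.$$
Its dual is left multiplication by $\alpha$, from $e_1B=ke_1$ to $e_2B=ke_2+k\alpha$. This map is injective with one-dimensional cokernel. So the counit is Gorenstein, which completes part 1 of Theorem B.

The isomorphisms (4) hold for any resolution of $B$ by finitely generated projective bimodules. Take one of length $1$. Since the tensor product is right exact, (4) with $N=B$ gives
$$\omega\otimes_BB^*\cong\operatorname{Ext}^1_{B^{op}}(B,B)=0.$$
So $\omega$ is not invertible. Moreover, for $M=B^*$ the right side of (1) vanishes, whereas $H^0(B,B^*)$ contains $\varepsilon\ne0$. This proves part 2.

Finally, if ${}_BA$ were flat, Theorem A would make $\omega$ invertible. This proves part 3. ∎

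### 5.5. Two further consequences

1. Masuoka asked whether every nonzero left Hopf module is a projective generator when ${}_BA$ is faithfully flat ([M, Question 1.9]; see [S2]). In our example some right Hopf module is not flat. Otherwise the second half of the proof of Lemma 2 would show that ${}_BA$ is flat. So $B^{op}\subset A^{op}$ answers Masuoka's question negatively.

2. Finite-dimensional coideal subalgebras of weakly finite Hopf algebras are Frobenius [S1, Theorem 6.1]. Our $B$ is not even self-injective. So weak finiteness cannot be omitted from that theorem, even when the antipode is bijective.
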